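# A short proof of Wang's limit theorems for nonlinear regression with Berkson errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang (2004) introduced a minimum distance estimator and a simulated version of it for nonlinear regression with Berkson errors. His main result is that both are consistent and asymptotically normal. We give one short proof for both estimators. It computes no Hessian and uses no first-order condition, covering argument or preliminary rate of convergence.

Consistency is proved, almost surely, under exactly the published assumptions. The normality statement is false as published, even with an interior parameter and a finite sandwich matrix, and we give a counterexample. We prove normality under an integrability condition implied by the one that Wang's own proof needs. The condition is automatic for bounded regression functions.

## 1. Setting

Let
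$$Y=g(Z+\delta;\theta_0)+\varepsilon ,$$
where $Z,\delta\in\mathbb R^k$ and $\varepsilon\in\mathbb R$ are independent, $\delta$ has density $f(\cdot\,;\psi_0)$, $E\varepsilon=0$ and $E\varepsilon^2=\sigma_0^2$. The parameter is $\gamma=(\theta,\psi,\sigma^2)\in\Gamma=\Theta\times\Psi\times\Sigma\subset\mathbb R^d$, with true value $\gamma_0$.

We write $|\cdot|$ for Euclidean norms, $\nabla$ for differentiation in $\gamma$, and $c$ for finite constants. Under an integral sign, $g$ means $g(Z+t;\theta)$ and $f$ means $f(t;\psi)$. Put
$$T=\binom{Y}{Y^2},\qquad u(t;\gamma)=\binom{g(Z+t;\theta)}{g^2(Z+t;\theta)}f(t;\psi),\qquad m(\gamma)=\int u(t;\gamma)\,dt+\binom0{\sigma^2}.$$
Then $E_ZT=m(\gamma_0)$, where $E_Z$ denotes expectation given $Z$. Let $\Delta(\gamma)=m(\gamma)-m(\gamma_0)$, $D=\nabla m$ and $D_0=D(\gamma_0)$. Let $W=W(Z)$ be a symmetric $2\times2$ weight matrix, and let $w=|W|$.

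Write $P_n$ for the average over $n$ i.i.d. observations. The estimator $\hat\gamma_n$ is a measurable minimizer over $\Gamma$ of $P_nq(\gamma)$, where
$$q(\gamma)=(T-a(\gamma))'\,W\,(T-b(\gamma)).$$
There are two choices of $a$ and $b$.

* **Minimum distance estimator.** Take $a=b=m$.
* **Simulation estimator.** Fix $S\ge1$ and a density $\phi$ that is positive wherever some $f(\cdot\,;\psi)$ is. For each observation draw independent $t_1,\dots,t_{2S}$ from $\phi$. Obtain $a$ from $m$ by replacing the integral with $S^{-1}\sum_{j\le S}u(t_j;\gamma)/\phi(t_j)$. Obtain $b$ in the same way from the other $S$ draws.

In both cases:

$$\text{given }Z,\text{ the objects }T,\ a(\cdot),\ b(\cdot)\text{ are independent, with means }m(\gamma_0),\ m(\cdot),\ m(\cdot).\tag{1}$$

Here are Wang's assumptions. The seven integrals in his A7 are added into one.

* **A1, A2.** $g(x;\theta)$ is measurable in $x$, and is continuous in $\theta$ for almost every $x$. The density $f(t;\psi)$ is continuous in $\psi$ for almost every $t$.
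* **A3.** $\Gamma$ is compact.
* **A4.** $W$ is nonnegative definite and $Ew<\infty$.
* **A5.** $\int\sup_\Psi f\,dt<\infty$ and $E\big[(1+w)\int\sup_{\Theta\times\Psi}g^4f\,dt\big]<\infty$.
* **A6.** $E[\Delta(\gamma)'W\Delta(\gamma)]=0$ only for $\gamma=\gamma_0$.
* **A7.** For almost every $x$ and $t$, the functions $g(x;\cdot)$ and $f(t;\cdot)$ are $C^2$ on open neighbourhoods $\Theta_0\subset\Theta$ of $\theta_0$ and $\Psi_0\subset\Psi$ of $\psi_0$. Moreover $E\big[w\int\sup_{\Theta_0\times\Psi_0}N\,dt\big]<\infty$, where
$$N=(|g_\theta|^2+|g_{\theta\theta}|^2)f+(1+g^2+|g_\theta|^2)|f_\psi|+(|g|+g^2)|f_{\psi\psi}|.$$
* **A8.** $B=E[D_0'WD_0]$ is nonsingular.

On $\{w=0\}$, every expression containing a factor $W$ or $w$ is read as zero.

## 2. The theorem and its relation to earlier work

Put
$$\ell(\gamma)=q(\gamma)-q(\gamma_0),\qquad s=\nabla q(\gamma_0),\qquad C=\tfrac14E[ss'].$$
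For the minimum distance estimator, $s=-2D_0'W(T-m(\gamma_0))$, so $C$ is Wang's matrix (14). For the simulation estimator, $s=-(x+y)$, where $x=(\nabla a)'W(T-b)$ and $y=(\nabla b)'W(T-a)$ at $\gamma_0$. These two vectors are exchangeable, so $2C=E[xx']+E[xy']$, which is his formula (19).

Call a random function *dominated near $\gamma_0$* if the supremum of its norm over some ball about $\gamma_0$ is integrable.

**Theorem.** *The following hold for both estimators.*

**(a)** *Under A1–A6, $\hat\gamma_n\to\gamma_0$ almost surely.*

**(b)** *Assume A1–A8, with $\gamma_0$ interior to $\Gamma$ and $C$ finite. Suppose that, for some $\kappa>0$ and some integrable random variable $L$,*
$$|\ell(\gamma_0+h)-s'h|\le L|h|^2\qquad(|h|\le\kappa).\tag{Q}$$
*Then $\sqrt n(\hat\gamma_n-\gamma_0)\Rightarrow\mathcal N(0,B^{-1}CB^{-1})$. More precisely, with $v_n=-\frac12B^{-1}P_ns$,*
$$\hat\gamma_n-\gamma_0=v_n+o(|v_n|)\quad\text{almost surely.}$$

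**(c)** *In the setting of (b), if $D'WD$ is dominated near $\gamma_0$, then $P_n[D'WD](\hat\gamma_n)\to B$ almost surely. If $\nabla^2q$ is dominated near $\gamma_0$, then $P_n[\nabla q\,\nabla q'](\hat\gamma_n)\to4C$ in probability.*

### Comparison with the published statement

Part (a) contains Wang's Theorems 1 and 3(1). His proof uses $E[wY^4]<\infty$, which does not follow from A1–A6, since they give $\varepsilon$ only two moments. Our proof does not use it.

Parts (b) and (c) are his Theorems 2 and 3(2), with three corrections.

1. **Tacit conditions.** His statements presuppose that $C$ is finite. They also presuppose that $\sigma_0^2$ is interior to $\Sigma$: at an endpoint the estimation error has only one sign.
2. **A missing hypothesis.** His proof applies a uniform law of large numbers (his Lemma 5) to $\nabla^2q$. That law requires $\nabla^2q$ to be dominated near $\gamma_0$, which implies (Q) by Taylor's theorem. So (b) covers every case in which his argument applies. His argument for the covariance estimates likewise needs the conditions in (c). Assumption A7 does not supply this domination, and Proposition 2 shows that **asymptotic normality can fail if (Q) is omitted**.
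3. **The estimator of $C$.** His formulas (16) and (20) use the outer product of the summed gradient, which vanishes at an interior minimizer. Part (c) uses the sum of the outer products instead.

### Previously known proofs

The simplest earlier route I know is the classical one of Jennrich (1969), Amemiya (1985) and Newey and McFadden (1994). It obtains consistency from a uniform law of large numbers and an argmin lemma. It then expands the first-order condition, shows that the sample Hessian converges at random intermediate points, identifies the limit, and inverts.

Wang follows this route once for each estimator, citing three of Amemiya's theorems and computing both Hessians block by block. Kil, Martsynyuk and Wang (2026) simplify the analysis of the analogous estimator in linear models without measurement error, still starting from Amemiya's lemmas.

Other general theorems need more. Theorem 5.41 of van der Vaart (1998) needs dominated third derivatives of the criterion. His Theorem 5.23 rests on empirical process inequalities and a separate rate theorem. The quadratic approximation theorems of Pollard (1985) and Sherman (1993) assume control of a stochastic remainder, then establish the rate, and only then find the limit. García Meixide (2026) discusses the role of the rate step in the usual arguments.

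### What is new

The proof reduces everything to the identity $E_Z\ell=\Delta'W\Delta$ and one scalar Taylor remainder.

* The identity holds for both estimators, so simulation needs no separate proof.
* Matching coefficients in it gives the mean score and the mean curvature together. No Hessian formula is needed.
* One four-line lemma does the work of all three cited theorems. It is applied to $\ell$ for consistency and to the remainder for normality.
* The remainder is $o(|h|^2)$ along almost every sample path. A single comparison of two values of the criterion therefore gives both the rate and the limit. There are no intermediate points or inverses of random matrices.

The devices themselves are classical. The lemma is Wald's (1949) envelope argument, in the sequential form familiar from epi-convergence (Artstein and Wets, 1995; Hess, 1996). Centring a criterion to save moments goes back to Huber (1967). Completing the square follows Chernoff (1954) and Pollard (1985).

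To my knowledge, the counterexample and the sharp sufficient condition in Section 4 are also new. The proof of the theorem does not depend on that section.

## 3. Proof of the theorem

Besides calculus, we use only dominated convergence, the ordinary strong law, and the central limit theorem with Slutsky's lemma.

**Lemma.** *Let $\xi$ be a random continuous real function on a set $K\subset\mathbb R^d$, with $E\sup_K|\xi|<\infty$. Almost surely, for every convergent sequence $x_n\to x$ in $K$, we have $P_n\xi(x_n)\to E\xi(x)$. The same holds along subsequences.*

*Proof.* Apply the strong law to $\xi_V=\sup_{V\cap K}\xi$ for the countably many open balls $V$ that have rational centre and radius and meet $K$. Outside one null set, $x_n\to x\in V$ implies $\limsup P_n\xi(x_n)\le E\xi_V$. As $V$ shrinks to $x$, dominated convergence gives $E\xi_V\to E\xi(x)$. Repeat with $-\xi$. ∎

### Step 1. The identity

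Let
$$F=\int\sup_{\Theta\times\Psi}(1+g^2)f\,dt\ \ge1 .$$
By Cauchy–Schwarz, $F^2\le2\int\sup f\,dt\cdot\int\sup(1+g^4)f\,dt$. So A4 and A5 give
$$E[(1+w)F^2]<\infty.\tag{2}$$
We have $|u|\le(1+g^2)f$ and $|T|\le1+Y^2$. Hence $m$, $a$ and $b$ are almost surely continuous, by A1, A2 and dominated convergence, and
$$E_Z|T|,\quad E_Z\sup_\Gamma|a|,\quad E_Z\sup_\Gamma|b|\ \le\ cF.\tag{3}$$

Now write
$$q-T'WT=a'Wb-T'Wb-a'WT.$$
In each term on the right, the two vectors are independent given $Z$. Therefore $E\sup_\Gamma|\ell|\le cE[wF^2]<\infty$.

By (1), the conditional mean of the right side is
$$m'Wm-2m(\gamma_0)'Wm=\Delta'W\Delta-m(\gamma_0)'Wm(\gamma_0).$$
Subtracting the value at $\gamma_0$ gives
$$E_Z\,\ell(\gamma)=\Delta(\gamma)'W\Delta(\gamma).\tag{4}$$

### Step 2. Consistency

Fix a sample path on which the lemma holds for $\ell$, and let $\gamma$ be a limit point of $(\hat\gamma_n)$. Since $P_n\ell(\hat\gamma_n)\le0$, the lemma gives $E\ell(\gamma)\le0$. By (4), A4 and A6, $\gamma=\gamma_0$. As $\Gamma$ is compact, this proves (a).

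### Step 3. Matching coefficients

By the product rule and the inequality $2xy\le x^2+y^2$, the first and second derivatives of $gf$ and $g^2f$ are bounded by $c\{(1+g^2)f+N\}$. So (2) and A7 give, for a small closed ball $U$ about $\gamma_0$,
$$E\Big[w\int\sup_U\big(|\nabla u|+|\nabla^2u|\big)\,dt\Big]<\infty.\tag{5}$$
Almost surely on $\{w>0\}$, we may therefore differentiate $m$ twice under the integral sign. The simulated versions of $m$ are finite sums of $C^2$ functions. Thus $q$ is almost surely $C^2$ inside $U$.

Shrinking $\kappa$ if necessary, we can write
$$\ell(\gamma_0+h)=s'h+h'Hh+|h|^2r(h)\qquad(|h|\le\kappa),\tag{6}$$
where $H$ is symmetric, $r$ is continuous and $r(0)=0$. Letting $h\to0$ along rays in (Q) gives $|e'He|\le L$ for every unit vector $e$. It follows that $|r|\le2L$. So $H$ is integrable, and by (6) so is $s$.

Put $h=\tau e$ in (6), apply $E_Z$, use (4), and divide by $\tau^2$:
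$$\frac{(\Delta'W\Delta)(\gamma_0+\tau e)}{\tau^2}=\frac{e'E_Zs}{\tau}+e'(E_ZH)e+E_Z\,r(\tau e).$$
Let $\tau\to0$ along a sequence. The left side tends to the finite limit $e'D_0'WD_0e$. The last term tends to $0$ by dominated convergence. This forces $e'E_Zs=0$ and $e'(E_ZH)e=e'D_0'WD_0e$ almost surely. Taking expectations and varying $e$, we obtain
$$Es=0,\qquad EH=B.$$

### Step 4. Completing the square

Fix a sample path on which $\hat h_n=\hat\gamma_n-\gamma_0\to0$, $P_ns\to0$, $P_nH\to B$, and the lemma holds for $r$. Almost every path qualifies.

Average (6) and substitute $P_ns=-2Bv_n$. For every sequence $h_n\to0$,
$$P_n\ell(\gamma_0+h_n)=(h_n-v_n)'B(h_n-v_n)-v_n'Bv_n+o(|h_n|^2).\tag{7}$$

Since $v_n\to0$, the point $\gamma_0+v_n$ eventually lies in $\Gamma$. The criterion there is at least its value at $\hat\gamma_n$. Applying (7) to $\hat h_n$ and to $v_n$ gives
$$(\hat h_n-v_n)'B(\hat h_n-v_n)\le o\big(|\hat h_n|^2+|v_n|^2\big)=o\big(|\hat h_n-v_n|^2\big)+o\big(|v_n|^2\big).$$
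By A4 and A8, $B$ is positive definite, so the first term on the right can be absorbed into the left. Hence $\hat h_n-v_n=o(|v_n|)$.

The central limit theorem gives $\sqrt n\,v_n\Rightarrow\mathcal N(0,B^{-1}CB^{-1})$. Slutsky's lemma then proves (b).

### Step 5. The covariance estimates

The first claim of (c) is the lemma applied to the entries of $D'WD$.

For the second, let $G$ be an integrable bound for $|\nabla^2q|$ near $\gamma_0$. The strong law gives $G_n/n\to0$, and hence $\max_{i\le n}G_i/n\to0$. For large $n$,
$$P_n|\nabla q(\hat\gamma_n)-s|^2\le|\hat h_n|^2P_nG^2\le n|\hat h_n|^2\cdot\frac{\max_{i\le n}G_i}{n}\cdot P_nG=o_P(1).$$
Since $P_n[ss']\to4C$, Cauchy–Schwarz completes the proof. ∎

## 4. The added hypothesis

### A sufficient condition in terms of $g$ and $f$

Let $J=\int\sup_U|\nabla^2u|\,dt$. By (5), Wang's assumptions already give $E[wJ]<\infty$. One more factor $F$ is enough.

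**Proposition 1.** *Assume A1–A5 and A7, with $\gamma_0$ interior. If $E[wFJ]<\infty$, then $\nabla^2q$ and $D'WD$ are dominated near $\gamma_0$, and so (Q) holds. This is true for both estimators, for all $S$ and $\phi$.*

In particular, (Q) and the conditions in (c) are automatic when $F$ is bounded. This happens when $g$ is bounded or when $Z$ takes finitely many values. By (2), $E[wJ^2]<\infty$ also suffices; I recall conditions of this stronger type from Wang (2007).

*Proof.* We use Landau's interpolation argument. Let $U$ have radius $2\rho$, and let $U'$ be the concentric ball of radius $\rho$. For $0<\tau\le\rho$, Taylor's theorem gives
$$\sup_{U'}|\nabla a|\le c\Big(\tau^{-1}\sup_U|a|+\tau\sup_U|\nabla^2a|\Big).$$
On $\{w>0\}$, take $\tau=\rho\sqrt{F/(F+J)}$, which depends only on $Z$. From (3) and $E_Z\sup_U|\nabla^2a|\le J$ we get
$$E_Z\sup_{U'}|\nabla a|\le c\sqrt{F^2+FJ}.$$
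The same bound holds for $b$ and $m$. The product rule gives
$$|\nabla^2q|\le cw\big(|\nabla^2a|\,|T-b|+|\nabla a|\,|\nabla b|+|T-a|\,|\nabla^2b|\big).$$
By (1), the two factors in each product are independent given $Z$. Therefore
$$E\sup_{U'}\big(|\nabla^2q|+|D'WD|\big)\le cE[w(F^2+FJ)]<\infty.\qquad∎$$

### The published assumptions do not suffice

The next result also shows that the power of $F$ in Proposition 1 cannot be lowered.

**Proposition 2.** *There is a model satisfying A1–A8, with $W=I$, bounded centred errors $\delta$ and $\varepsilon$, $\gamma_0$ interior and $C$ finite, in which $\sqrt n(\hat\gamma_n-\gamma_0)$ does not converge in law to $\mathcal N(0,B^{-1}CB^{-1})$. This holds for both estimators and every $S$. Moreover $E[wF^\lambda J]<\infty$ for every $0\le\lambda<1$.*

*Proof.* **The model.** Take $\Gamma=[-1,1]\times[-\frac12,\frac12]\times[\frac12,2]$ and $\gamma_0=(0,0,1)$. Let $\varepsilon=\pm1$ with equal probabilities. Define
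$$I_0=\{|t|<\tfrac14\},\qquad I_+=\{\tfrac14\le|t|<\tfrac38\},\qquad I_-=\{\tfrac38\le|t|<\tfrac12\}.$$
Let $f(t;\psi)$ equal $1$, $1+\psi$ and $1-\psi$ on these three sets, and $0$ elsewhere. Let $\phi=f(\cdot\,;0)$, the uniform density.

Let $Z$ take the integer values $z\ge-1$, with probabilities proportional to $(z+3)^{-6}\log(z+3)$. Then
$$E|Z|^p<\infty\quad(0<p<5),\qquad xP(Z^5>x)\to\infty\quad(x\to\infty).\tag{8}$$
For such $z$ and $|t|<\frac12$, set
$$g(z+t;\theta)=\begin{cases}1_{I_+}(t),&z=-1,\\ \theta\,1_{I_0}(t),&z=0,\\ z\cos(\theta\sqrt z)\,1_{I_0}(t),&z\ge1,\end{cases}$$
and set $g=0$ elsewhere.

Let $\iota=1_{I_0}(\delta)$. For the minimum distance estimator, put $\alpha=\beta=\frac12$. For the simulation estimator, let $\alpha$ and $\beta$ be the fractions of the two batches of draws that fall in $I_0$.

**The assumptions hold.** A1–A4 are clear. Each of $g^4$, $g_\theta^2$ and $g_{\theta\theta}^2$ is at most $1+Z^4$. The functions $f$ and $f_\psi$ are bounded with bounded support, and $f_{\psi\psi}=0$. This gives A5 and A7. Also $F\le c(1+Z^2)$ and $J\le c(1+|Z|^3)$, so (8) gives $E[F^\lambda J]<\infty$ for $\lambda<1$.

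At $Z=0$ we have $m=(\theta/2,\ \theta^2/2+\sigma^2)'$. At $Z=-1$ the first coordinate of $m$ is $(1+\psi)/4$. These two values of $Z$ give A6 and the nonsingularity in A8.

At $\gamma_0$, the first derivatives of $m$, $a$ and $b$ are bounded, because for $Z\ge1$ the derivatives in $\theta$ and $\psi$ vanish. So $B$ is finite. Also $|s|\le c(1+Z^2)$, so $C$ is finite.

The $\theta$-row of $B$ is zero off the diagonal, and $s_\theta=-\varepsilon(\alpha+\beta)1_{\{Z=0\}}$ has positive variance. The asserted limit of $\sqrt n\,\hat\theta_n$ is therefore a nondegenerate normal law.

**The derivative in $\theta$.** All $O(\cdot)$ bounds in this paragraph are deterministic and uniform in $z$ and $\gamma\in\Gamma$. For $Z=z\ge1$ we have $Y=z\iota+\varepsilon$. The bounds $|\sin x|\le|x|$ and $|\sin x-x|\le|x|^3$ give
$$-\partial_\theta a=\alpha\binom{z^{3/2}\sin(\theta\sqrt z)}{z^{5/2}\sin(2\theta\sqrt z)}=\theta\binom{O(z^2)}{2\alpha z^3+O(\theta^2z^4)},$$
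$$T-b=\binom{O(z)}{(\iota-\beta)z^2+O(z+\theta^2z^3)}.$$
We also have $|T-b|=O(z^2)$. The same formulas hold with $(a,\alpha)$ and $(b,\beta)$ interchanged. Hence
$$\partial_\theta q(\gamma)=s_\theta+\theta\big\{\eta Z^5+O(1+Z^4+\theta^2Z^6)\big\},\qquad\eta=2\iota(\alpha+\beta)-4\alpha\beta.\tag{9}$$
Formula (9) also holds for $Z\in\{-1,0\}$, where directly $\partial_\theta q=s_\theta+O(|\theta|)$. The variable $\eta$ is independent of $Z$, takes finitely many values, and is not constant.

**The contradiction.** Suppose the asserted normal limit holds. By part (a) of the theorem, $\hat\gamma_n$ is eventually interior, so $P_n\partial_\theta q(\hat\gamma_n)=0$. We have $\sqrt nP_ns_\theta=O_P(1)$, $P_nZ^4=O_P(1)$, and
$$\hat\theta_n^2\,P_nZ^6\le\hat\theta_n^2\sqrt n\,(P_nZ^4)^{3/2}=o_P(1).$$
Averaging (9) therefore gives $\sqrt n\,\hat\theta_n\cdot P_n(\eta Z^5)=O_P(1)$. The limit law of $\sqrt n\,\hat\theta_n$ has no atom at $0$, so
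$$P_n(\eta Z^5)=O_P(1).\tag{10}$$

Let $M_n=\max_{i\le n}Z_i^5$. By (8), $M_n/n\to\infty$ in probability. Choose two values $y_1\ne y_2$ of $\eta$, each with probability at least $p_0>0$.

Condition on all the $Z_i$, and on all the $\eta_i$ except the one at the first index attaining $M_n$. For at least one of the two values $y_1,y_2$ of the remaining variable, $|\sum_i\eta_iZ_i^5|\ge|y_1-y_2|M_n/2$. Thus
$$P\Big(|P_n(\eta Z^5)|\ge\frac{|y_1-y_2|\,M_n}{2n}\Big)\ge p_0\qquad\text{for all }n.$$
This contradicts (10). ∎
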